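\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\bb}{\overline{\beta}}
\newcommand{\eb}{\overline{\epsilon}}
\newcommand{\pb}{\overline{\psi}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{Companion forms over totally real fields: a direct proof}
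\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gee's companion forms theorem for mod $l$ Hilbert
modular forms, and remove its hypothesis on ramification at $l$. We quote no
modularity lifting theorem and use no $l$-adic Hodge theory. The two local
characters are exchanged by an explicit path in $\SL_2$, and the minimal form
of Taylor--Wiles patching carries modularity along the path.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an ordinary cuspidal eigenform of weight $2\le k\le l$ and level
prime to $l$, whose mod $l$ Galois representation $\rb_f$ is irreducible. On a
decomposition group at $l$, this representation is an extension of one
character by another. If the extension splits, the characters can be listed in
the opposite order, and Serre predicted that a twist of $\rb_f$ then comes
from a second ordinary eigenform, the companion of $f$. Gross \cite{gro90} and
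Coleman--Voloch \cite{cv92} proved this in most cases. Gee extended their
result to totally real fields, first when $l$ splits completely \cite{gee08},
and then much more generally \cite[Theorem 2.1]{gee07}.

The proof in \cite{gee07} constructs a Galois representation by Ramakrishna's
method, which calls for a case by case choice of local conditions, and applies
Kisin's modularity lifting theorem \cite{kis09} to it. Soluble images are
treated with the Langlands--Tunnell theorem. The simplest later arguments that
we know (\cite[\S3]{gee11}, \cite{gg12}, \cite[\S2]{gk13}) replace
Ramakrishna's method by that of Khare--Wintenberger \cite{kw09}. They rest on
the theory of potentially semistable deformation rings \cite{kis08}, on its
analogue away from $l$, and on an $R=T$ theorem, either Kisin's or one for
unitary groups.

We keep the Khare--Wintenberger outline and dispense with these three inputs.
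Local deformation spaces are examined only at three characteristic zero
points, where Tate duality shows them to be smooth. After a soluble base
change, two of these points are joined by a family of matrices with polynomial
entries (Lemma \ref{path}). Patching shows that the one irreducible component
containing this family is modular, and nothing need be known about the other
components. Thus the lifting argument involves no classification of local
representations, no moduli of finite flat group schemes, and no level changing
or Ihara avoidance. It also applies to soluble images, apart from a dihedral
case for which theta series suffice. When $k=l-1$ the resulting form may be
special at $l$, and we correct this by a version of Mazur's principle.

The techniques have well-known sources, and our contribution is the short
route through them. The patching argument is that of Taylor--Wiles
\cite{tw95}, as modified by Diamond \cite{dia97}, Fujiwara and Kisin
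\cite{kis09}. The use of a smooth point to single out a component, and of
families to connect local lifts, comes from \cite[\S\S1.3--1.4]{blggt}; Lemma
\ref{patch} is an analogue of the minimal theorems of \cite{tho12}. Our path
is an elementary form of the connectedness of the ordinary locus in
\cite[\S2.5]{kis09}. Equations like (\ref{ord}) appear in \cite{sno18}. Lemma
\ref{mazur} adapts Mazur's argument, for which see \cite{rib90} and
\cite{jar04}.

\section{Statement of the main results}

Fix an odd prime $l$ and a totally real field $F$. If $l=5$, assume that
$[F(\zeta_5):F]>2$. Write $\epsilon$ for the $l$-adic cyclotomic character,
$[\,\cdot\,]$ for Teichm\"uller lifts, and $\omega=[\eb]$. Frobenius elements
are arithmetic.

A \emph{form} will mean a cuspidal Hilbert newform $f$ of some parallel weight
$\kappa$. It has Hecke eigenvalues $a_v(f)\in\overline{\Z}_l$, a nebentypus
$\chi_f$, and a Galois representation $\rho_f$ of determinant
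$\chi_f\epsilon^{\kappa-1}$. If $\kappa\ge2$, we call $f$ \emph{ordinary} when
$a_v(f)$ is a unit for all $v|l$. We then let $\alpha_v(f)$ be the unramified
character of $G_v$ sending $\Frob_v$ to the unit $U_v$-eigenvalue, which is
congruent to $a_v(f)$. An ordinary form of weight one is a form together with
a choice of unramified quotient character $\alpha_v(f)$ of $\rho_f|_{G_v}$ for
each $v|l$.

\begin{thm}\label{main}
Let $g$ be an ordinary form over $F$ of weight $2\le k\le l$ and level prime
to $l$. Suppose that $\rb_g$ is absolutely irreducible, and that for every
$v|l$
\[
\rb_g|_{G_v}\simeq
\begin{pmatrix}\eb^{k-1}\pb_{v,1}&0\\0&\pb_{v,2}\end{pmatrix},
\]
where $\pb_{v,1}$ is unramified and $\pb_{v,2}$ is the reduction of
$\alpha_v(g)$. If $k=l-1$, suppose also that the two diagonal characters are
distinct for every $v|l$. Put $k'=l+1-k$ if $k<l$, and $k'=l$ if $k=l$. Then
there is an ordinary form $g'$ of weight $k'$ and level prime to $l$ with
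\[
\rb_{g'}\simeq\rb_g\otimes\eb^{k'-1},
\]
whose unit $U_v$-eigenvalue lifts $\pb_{v,1}(\Frob_v)$ for every $v|l$.
\end{thm}

This contains \cite[Theorem 2.1]{gee07}, where the characters are assumed
distinct for every $k$, and the ramification of $F_v$ is restricted when
$\eb^{k-2}\pb_{v,1}=\pb_{v,2}$.

From now on put $\rb=\rb_g\otimes\eb^{k'-1}$. Since $k+k'\equiv2\pmod{l-1}$,
\[
\rb|_{G_v}\simeq\ab_v\oplus\bb_v,\qquad
\ab_v=\pb_{v,1},\quad \bb_v=\eb^{k'-1}\pb_{v,2}.
\]
Call an ordinary form $f$ over $F$, of any weight, a \emph{companion} if
$\rb_f\simeq\rb$ and $\alpha_v(f)$ lifts $\ab_v$ for all $v|l$. Hida theory
lets us change the weight, so the main step is the following.

\begin{thm}\label{high}
Suppose in addition that $\rb|_{G_{F(\zeta_l)}}$ is absolutely irreducible.
Then there is a companion of weight $k'+l-1$ whose nebentypus is unramified at
$l$.
\end{thm}

Besides the Jacquet--Langlands correspondence, we use the following classical
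facts.

\begin{itemize}
\item[F1.] (\cite{car86b}, \cite{tay89}, \cite[Theorem 2]{wil88}.) Let $f$
have weight $\kappa\ge2$. At $v\nmid l$, $\rho_f$ satisfies local-global
compatibility. As the local components of $f$ are generic, it follows that
$\Hom_{G_v}(\rho_f,\rho_f(1))=0$. If $f$ is ordinary and $v|l$, then
$\alpha_v(f)$ is a quotient of $\rho_f|_{G_v}$.

\item[F2.] Let $f$ be ordinary of weight $\kappa\ge2$, let $v|l$ divide its
level, and let $\chi_f$ be unramified at $v$. Since $a_v(f)\ne0$, $f$ is
\emph{special} at $v$ (an unramified twist of Steinberg), and
$a_v(f)^2=\chi_f(v)\N v^{\kappa-2}$. In particular $\kappa=2$.

\item[F3.] (Hida theory: \cite[Theorem 3]{wil88}, \cite[\S3]{hid88}.) Let $f$
be ordinary of weight $\kappa_0\ge1$, with $\rb_f$ irreducible. For each
$\kappa\ge2$ there is an ordinary form $f_\kappa$ of weight $\kappa$ and
nebentypus $\chi_f\omega^{\kappa_0-\kappa}$, with $\rb_{f_\kappa}\simeq\rb_f$
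and with $\alpha_v(f_\kappa)$ congruent to $\alpha_v(f)$ for all $v|l$.

\item[F4.] (Base change: \cite{lan80}, \cite[\S1]{blght}.) Let $E/F$ be a
totally real soluble Galois extension, and let
$\rho:G_F\to\GL_2(\overline{\Q}_l)$ be irreducible on $G_E$. Then $\rho$ comes
from a form of weight $\kappa\ge2$ if and only if $\rho|_{G_E}$ does. The
local Langlands parameters of the second form are the restrictions of those of
the first.
\end{itemize}

\section{Lifting theorems}

In this section we prove Theorem \ref{high}. Put
\[
\kappa=k'+l-1,\qquad r=\rho_{g_\kappa}\otimes\omega^{k'-1},\qquad
\delta=\det r,
\]
with $g_\kappa$ as in F3. Then $\kappa>2$, $r$ lifts $\rb$, and
$\delta|_{I_v}=\epsilon^{\kappa-1}$ for $v|l$, because
$k-\kappa+2(k'-1)\equiv0\pmod{l-1}$. We take coefficients in a sufficiently
large finite extension $L/\Q_l$, with integers $\bigO$, uniformiser $\lambda$
and residue field $\F$.

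Let $v|l$. By F1, $r|_{G_v}$ has the quotient
$\nu_v=\omega^{k'-1}\alpha_v(g_\kappa)$, which lifts $\bb_v$. Since
$\rb|_{G_v}$ is semisimple, there is a basis of $\bigO^2$ in which
\[
r|_{G_v}=\begin{pmatrix}\mu_v&c_v\\0&\nu_v\end{pmatrix},\qquad
c_v\equiv0\pmod\lambda.
\]
In the same basis, define
\[
r'_v=\diag\bigl(\nu_v[\ab_v/\bb_v],\ \mu_v[\bb_v/\ab_v]\bigr).
\]
This is another lift of $\rb|_{G_v}$ with determinant $\delta$. Its first
entry is an unramified lift of $\ab_v$, so it has the shape required of a
companion.

Let $S$ be a finite set of finite places of $F$ containing those above $l$,
those where $r$ ramifies, and at least one place not above $l$. By
\cite[Lemma 4.1.2]{cht08} there is a totally real soluble Galois extension
$E/F$ of even degree, linearly disjoint from the field cut out by
$\rb\oplus\eb$, such that $\rb$ and $\eb$ are trivial on $G_w$ for every $w$
above $S$. By F4 and F2, $r|_{G_E}$ comes from an ordinary form $f_0$ of
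weight $\kappa$ and level prime to $l$.

Let $K$ be $F$ or $E$, and let $S_K$ be the set of its places above $S$. At
places of $E$ above $l$ we set $\ab_w=\bb_w=1$. All lifts will have
determinant $\delta$. For $v|l$, we impose on a lift $\rho$ of $\rb|_{G_v}$
the equations
\begin{equation}\label{ord}
(\rho(\sigma)-\delta(\sigma))(\rho(\tau)-1)=0,\qquad
(\rho(\phi)-b_\phi)(\rho(\tau)-1)=0.
\end{equation}
Here $\sigma,\tau$ run over $I_v$, $\phi$ runs over the elements of $G_v$ with
$\ab_v(\phi)\ne\bb_v(\phi)$, and $b_\phi$ is the eigenvalue of $\rho(\phi)$
lifting $\bb_v(\phi)$. When $K=E$ the second family of equations is empty.

Over a local $L$-algebra $B$ these equations are easy to solve. Choose $\tau$
with $\delta(\tau)\neq1$. The equation with $\sigma=\tau$ and the determinant
show that $\rho(\tau)$ is conjugate to $\diag(\delta(\tau),1)$. The first
family then says that $I_v$ acts by $\delta$ on the line
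$\ell=(\rho(\tau)-1)B^2$, and trivially on $B^2/\ell$. Such a line is unique,
hence $G_v$-stable. The second family says that $\phi$ acts on $\ell$ by
$b_\phi$. So in characteristic zero, (\ref{ord}) means that \emph{$\rho$ has
an unramified quotient character lifting $\ab_v$}.

Let $A_K$ represent tuples $(\rho_v)_{v\in S_K}$ of lifts of the $\rb|_{G_v}$,
subject to (\ref{ord}) for $v|l$ and to no condition elsewhere. Put
\[
X_K=\Spec A_K,\qquad d_K=1+3|S_K|+[K:\Q].
\]
Let $R_K$ represent the deformations of $\rb|_{G_K}$ which are unramified
outside $S_K$ and satisfy (\ref{ord}) at each $v|l$. Adding a basis for each
$v\in S_K$ gives an $A_K$-algebra $R_K^\square$, which is a power series ring
over $R_K$ in $4|S_K|-1$ variables. We use the bases above at $v|l$, fix bases
of $r$ at the other $v\in S$, and transport bases and decomposition groups to
the places of $E$ above $v$ by fixed elements of $G_F$. Restriction then gives
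compatible maps $X_F\to X_E$ and $\Spec R_F^\square\to\Spec R_E^\square$.

We need two standard consequences of Poitou--Tate duality and Chebotarev's
theorem. They apply because $\rb$ is totally odd and absolutely irreducible on
$G_{E(\zeta_l)}$, $\rb|_{G_E}$ is unramified outside $l$, and
$[E(\zeta_5):E]=4$ if $l=5$.

\begin{itemize}
\item[G1.] (\cite[Proposition 4.1.5]{kis07}.) For some $m$, the ring
$R_F^\square$ is the quotient of a power series ring over $A_F$ in $m+|S|-1$
variables by $m+[F:\Q]$ relations.

\item[G2.] (\cite[Proposition 3.2.5]{kis09}.) There is an integer $h$ and, for
each $n\geq1$, a set $Q_n$ of $h$ places $q\notin S_E$ of $E$ with the
following properties. For $q\in Q_n$, $\N q\equiv1\pmod{l^n}$ and
$\rb(\Frob_q)$ has distinct eigenvalues. If $R_n$, $R_n^\square$ are defined
like $R_E$, $R_E^\square$, but allowing ramification at $Q_n$, then
$R_n^\square$ is a quotient of
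\[
A_\infty=A_E[[x_1,\dots,x_\gamma]],\qquad \gamma=h+|S_E|-1-[E:\Q].
\]
\end{itemize}

Let $x\in X_E(\bigO)$ be the point given by $r$. Let $y\in X_F(\bigO)$ be the
point given by $r'_v$ for $v|l$ and by $r|_{G_v}$ for $v\nmid l$, and let
$y_E$ be its image in $X_E(\bigO)$.

\begin{lemma}\label{smooth}
Each point $z\in\{x,y,y_E\}$ lies on a unique irreducible component $C(z)$ of
the relevant $X_K$, and $\dim C(z)=d_K$.
\end{lemma}

\begin{proof}
Write $z=(\rho_v)$, and let $\p$ be the kernel of $z:A_K\to\bigO$. The
completion of $(A_K)_\p$ represents lifts of the $\rho_v\otimes L$ to Artinian
local $L$-algebras $B$, subject to (\ref{ord}) at $v|l$ (see
\cite[\S2.3]{kis09}).

If $v\nmid l$, then $H^2(G_v,\ad^0\rho_v\otimes L)=0$ by F1 and Tate duality.
So lifts are unobstructed, and by the Euler characteristic formula they depend
on $\dim Z^1=3$ parameters.

If $v|l$, a lift is given by a line $\ell$, an unramified character $\alpha$,
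and a cocycle in $Z^1(G_v,B(\delta\alpha^{-2}))$. On inertia
$\delta\alpha^{-2}=\epsilon^{\kappa-1}$, which is neither $1$ nor $\epsilon$.
Hence $H^0$ and $H^2$ vanish, and the cocycles form a free module of rank
$1+[K_v:\Q_l]$, compatibly with change of $B$. So lifts are unobstructed and
depend on $3+[K_v:\Q_l]$ parameters.

Thus $(A_K)_\p$ is regular of dimension $d_K-1$. The lemma follows, since
$A_K$ is catenary and $A_K/\p=\bigO$.
\end{proof}

The next lemma is where the two characters change places.

\begin{lemma}\label{path}
Restriction maps $C(y)$ into $C(x)$.
\end{lemma}

\begin{proof}
The image of $C(y)$ is irreducible and contains $y_E$, so it lies in $C(y_E)$.
It remains to put $x$ and $y_E$ on a common component. The matrix
\[
u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-t&1\end{pmatrix}
\begin{pmatrix}1&t\\0&1\end{pmatrix}\in\SL_2(\bigO[t])
\]
has $u(0)=1$ and
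$u(1)=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. For $w|v|l$
consider the representation
\[
u(t)\begin{pmatrix}\mu_v&(1-t)c_v\\0&\nu_v\end{pmatrix}u(t)^{-1}
\]
of $G_w$, and at the other $w\in S_E$ take the constant family $r|_{G_w}$. The
equations (\ref{ord}) hold because $\nu_v|_{G_w}$ is unramified.

These representations are trivial modulo $\lambda$. Modulo $\lambda^n$ their
entries therefore generate a finite local $\bigO$-algebra with residue field
$\F$, and so they define a homomorphism from $A_E$ to the $\lambda$-adic
completion of $\bigO[t]$. This ring is a domain, so the kernel is prime. At
$t=0$ we obtain $x$. At $t=1$ we obtain $\diag(\nu_v,\mu_v)$, which is
$r'_v|_{G_w}$ because $\ab_v$ and $\bb_v$ are trivial on $G_w$; this is the
point $y_E$.
\end{proof}

We now show that the component $C(x)$ is modular.

\begin{lemma}\label{patch}
There is a quotient $\T$ of $R_E$, finite over $\bigO$, with the following
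properties. Its $\overline{\Q}_l$-points come from ordinary forms of weight
$\kappa$ and level prime to $l$, and every prime of $R_E^\square$ lying over a
point of $C(x)$ contains $\ker(R_E\to\T)$.
\end{lemma}

\begin{proof}
We first set up the usual Hecke modules, as in \cite[\S\S1--2]{tay06}. Let
$D/E$ be the quaternion algebra ramified exactly at the infinite places. Let
$W=\bigotimes_{E\hookrightarrow L}\Sym^{\kappa-2}\bigO^2$, and let $\psi$ be
the character of $Z=(\A_E^\infty)^\times$ corresponding to
$\delta\epsilon^{-1}$. For a level $U$, let $\mathcal S(U)$ be the module of
functions $\varphi:D^\times\backslash\GL_2(\A_E^\infty)\to W$ with
$\varphi(tuz)=\psi(z)u_l^{-1}\varphi(t)$ for $u\in U$, $z\in Z$.

Take $U_w$ maximal if $w|l$ or $w\notin S_E$. At the remaining places take a
principal congruence subgroup of positive depth under which $f_0$ has
invariants. The finite groups $(UZ\cap t^{-1}D^\times t)/E^\times$ then embed
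in a pro-$p$ group with $p\ne l$, so have order prime to $l$. Let $M$ be the
localisation of $\mathcal S(U)$ at the maximal ideal $\m$ given by $f_0$ in
the algebra of the operators $T_w$, for $w\notin S_E$ or $w|l$. By
Jacquet--Langlands, $f_0$ occurs in $M$, and every form which occurs is
ordinary of weight $\kappa$ and level prime to $l$. By F1 and \cite{car94},
$R_E$ surjects onto the algebra $\T\subset\End M$ generated by the $T_w$ with
$w\notin S_E$.

For $q\in Q_n$ let $A_q,B_q\in\T$ be the eigenvalues of $\Frob_q$. Let
$\Delta_n$ be the maximal $l$-power quotient of
$\prod_{q\in Q_n}(\bigO_E/q)^\times$, and let $U_1(Q_n)$ be the kernel of the
map $U_0(Q_n)\to\Delta_n$ given by the ratio of the diagonal entries. Define
$M_n$ by localising $\mathcal S(U_1(Q_n))$ as before, with each $T_q$,
$q\in Q_n$, replaced by the operator $U_q$, taken congruent to $A_q$. Again
$R_n$ acts on $M_n$. On $G_q$ the universal deformation is a sum of two
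characters \cite[Lemma 2.44]{ddt}. Restricting those which correspond to the
$A_q$ to inertia gives a map $\bigO[\Delta_n]\to R_n$, and the quotient of
$R_n$ by the augmentation ideal is $R_E$. By local-global compatibility, this
map induces the diamond operators on $M_n$.

As the isotropy groups have order prime to $l$, $M_n$ is free over
$\bigO[\Delta_n]$, and the trace identifies its coinvariants with
$M_n^{\Delta_n}$. Moreover $\prod_q(U_q-B_q)$ is an isomorphism
$M\to M_n^{\Delta_n}$. Indeed, the ranks agree because the distinct residual
eigenvalues and $\N q\equiv1$ exclude forms special at $q$; and the composite
with the trace to level $U$ is the unit $\prod_q(\N q\,A_q-B_q)$.

We now pass to a limit. Put $j=4|S_E|-1$ and
$\Lambda=\bigO[[z_1,\dots,z_{h+j}]]$. Write
$R_E^\square=R_E[[z_{h+1},\dots,z_{h+j}]]$ and
$M^\square=R_E^\square\otimes_{R_E}M$. Make $R_n^\square$ a $\Lambda$-algebra
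by lifting these $j$ variables and sending $1+z_1,\dots,1+z_h$ to generators
of the cyclic factors of $\Delta_n$. Modulo $\m_\Lambda^n$, the module
$R_n^\square\otimes_{R_n}M_n$ is free over $\Lambda/\m_\Lambda^n$ of rank
$s=\operatorname{rank}_\bigO M$. Give it a basis lifting a fixed basis of $M$.
The surjection $A_\infty\to R_n^\square$ of G2 then provides
\[
\theta_n:A_\infty\to\operatorname{Mat}_s(\Lambda/\m_\Lambda^n),\qquad
\pi_n:A_\infty\twoheadrightarrow R_E^\square,\qquad
\xi_{n,i}\in\m_{A_\infty}\ \text{ lifting }z_i.
\]
Modulo fixed powers of the maximal ideals there are only finitely many such
data, so a subsequence converges to some $(\theta,\pi,(\xi_i))$. Through
$\theta$, $M_\infty=\Lambda^s$ is a finite $A_\infty$-module on which $\xi_i$
acts as $z_i$. The map $\pi$ is a surjection of $A_E$-algebras which kills
$\xi_1,\dots,\xi_h$, and
\[
M_\infty/(\xi_1,\dots,\xi_h)M_\infty=M^\square,
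\]
with $A_\infty$ acting on the right-hand side through $\pi$.

The sequence $\lambda,\xi_1,\dots,\xi_{h+j}$ is $M_\infty$-regular. Hence
every irreducible component of the support of $M_\infty$ has dimension at
least
\[
1+h+j=d_E+\gamma.
\]
The support contains a point above $x$, given by $f_0$. By Lemma \ref{smooth}
the only component of $\Spec A_\infty$ through this point is the inverse image
of $C(x)$, and it has dimension $d_E+\gamma$. So the support contains this
whole component. By Nakayama's lemma, every prime of $R_E^\square$ over $C(x)$
is in the support of $M^\square$, and therefore contains $\ker(R_E\to\T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By G1 and Lemma \ref{smooth}, there is a prime $\p$ of $R_F^\square$ lying
over a point of $C(y)$ with
\[
\dim R_F^\square/\p\ \ge\ d_F+|S|-1-[F:\Q]=4|S|.
\]
So the domain $B=R_F/(\p\cap R_F)$ has dimension at least one. By Lemmas
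\ref{path} and \ref{patch}, the map $R_E\to B$ factors through $\T$.

Let $B'$ be any quotient of $B/\lambda$ which is a domain. Since $\T/\lambda$
is Artinian, $R_E\to B'$ factors through $\F$. The deformation over $B'$ thus
has finite image on $G_E$, and so on $G_F$. Its traces are algebraic over $\F$
and generate $B'$ topologically, whence $B'=\F$. It follows that $B/\lambda$
is Artinian and that $B$ is finite over $\bigO$. As $\dim B\geq1$, $B$ embeds
in $\overline{\Z}_l$, and we obtain a lift $\rho$ of $\rb$ with determinant
$\delta$. By (\ref{ord}), for each $v|l$ it has an unramified quotient
character $\alpha_v$ lifting $\ab_v$.

The restriction $\rho|_{G_E}$ comes from an ordinary form of weight $\kappa$
and level prime to $l$. By F4, $\rho\simeq\rho_f$ for a form $f$ of weight
$\kappa$. Its nebentypus $\delta\epsilon^{1-\kappa}$ is unramified at $l$.

It remains to check that $f$ is ordinary with $\alpha_v(f)=\alpha_v$.
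Normalise local parameters so that at unramified places the Frobenius
eigenvalues are the roots of the Hecke polynomial. For $w|v|l$, the parameter
of $f$ at $v$ restricts on the normal subgroup $W_{E_w}$ to a sum of two
characters, exactly one of which has unit values. So the parameter is itself
such a sum; let $\eta_v$ be the summand with unit values. Twisting $f$ by a
global character of finite order which agrees with $\eta_v^{-1}$ on each $I_v$
gives an ordinary form. Applying F1 to that form shows that $\eta_v$ is a
quotient of $\rho|_{G_v}$. Now $\eta_v$ has finite order on inertia and
$\delta/\alpha_v$ does not. Hence $\eta_v=\alpha_v$, which is unramified, as
required.
\end{proof}

\section{Companion forms}

The following lemma has content only when $k=l-1$ and $\pb_{v,1}=\pb_{v,2}$
for some $v|l$. It makes no assumption on $\rb|_{G_{F(\zeta_l)}}$.

\begin{lemma}\label{mazur}
Suppose that $\ab_v\ne\bb_v$ for all $v|l$. If there is a companion of weight
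$2$ with nebentypus unramified at $l$, then there is one of weight $2$ and
level prime to $l$.
\end{lemma}

\begin{proof}
Among such companions choose $f$ for which the set $\Sigma$ of places above
$l$ dividing the level is minimal. By F2, $f$ is special at these places.
Suppose for a contradiction that there is some $v\in\Sigma$. Below, levels at
$l$ are Iwahori at $\Sigma$ and maximal elsewhere. Hecke algebras are taken
over $\bigO$, and are generated by the good operators together with $U_w$ or
$T_w$ for all $w|l$. Let $\m$ be the maximal ideal given by $f$. Every form
belonging to $\m$ is a companion, and so by minimality is special at $v$.

If $[F:\Q]$ is even, we may assume that $f$ is also special at a place
$q\nmid l$, by the usual level raising argument (\cite{tay89},
\cite[\S3.1]{kis09}). To recall it, choose a good place $q$ whose Frobenius
acts on $\rb\oplus\eb$ as a complex conjugation. Work in weight $2$ on the
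definite quaternion algebra over $F$ of trivial discriminant, with $U$ small.
Consider the degeneracy map
$i:\mathcal S(U)_\m^2\to\mathcal S(U_0(q))_\m$ and the trace map $i^*$ in the
other direction. By Ihara's lemma, which here is just strong approximation,
$i$ is split injective and $i^*$ is surjective. The entries of $i^*i$ are unit
multiples of $\N q+1$ and $T_q$, so $i^*i$ is not surjective. Hence the
cokernel of $i$ is non-zero and free, and some form belonging to $\m$ is new
at $q$.

Thus in either parity $f$ occurs in the Jacobian $J$ of a Shimura curve over
$F$, for a quaternion algebra split at $l$ and a level which is sufficiently
small away from $l$. Put $V=(T_lJ\otimes\bigO)_\m$. With the usual
normalisations, $V\otimes\overline{\Q}_l$ is a sum of representations
$\rho_{f'}$ with $f'$ belonging to $\m$ \cite{car86b}. So all Jordan--H\"older
factors of the $G_F$-module $V/\lambda$ are isomorphic to $\rb$. Since
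$\rb|_{G_v}$ is split, $V/\lambda$ contains a vector $P\neq0$ on which $G_v$
acts by the unramified character $\ab_v$.

We use the standard description of the N\'eron model $\mathcal J$ of $J$ at
$v$ (\cite{car86a}, \cite{jar04}, \cite{raj01}; for $F=\Q$, \cite{rib90}),
which holds whatever the ramification of $F_v$. The reduction is semistable.
Its abelian part is, compatibly with the good Hecke operators, two copies of
the reduction of the Jacobian with maximal level at $v$. Its component group
is Eisenstein, that is, it vanishes at maximal ideals whose Galois
representation is absolutely irreducible.

Let $V^t\subset V^f\subset V$ be the toric and finite parts
\cite[Expos\'e IX]{sga7}; they are saturated $G_v$-submodules. No form
belonging to $\m$ is unramified at $v$, so the abelian part does not
contribute, and $V^f=V^t$. Thus inertia acts on $V^f$ by $\epsilon$. The
constituents of $V^f\otimes\overline{\Q}_l$ are therefore among the characters
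$\det\rho_{f'}/\alpha_v(f')$, and every constituent of $V^f/\lambda$ is
$\bb_v$.

On the other hand, points of $J[l]$ fixed by $I_v$ extend to sections of
$\mathcal J$ over the strict henselisation of $\bigO_{F_v}$. Those with
trivial image in the component group are sections of $\mathcal J^0[l]$, and so
lie in its finite part. The component group vanishes at $\m$, so
$P\in V^f/\lambda$. This contradicts $\ab_v\ne\bb_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to find a companion of weight $k'$ with nebentypus unramified at
$l$. For if $k'>2$ its level is prime to $l$ by F2, and if $k'=2$ then $k=l-1$
and Lemma \ref{mazur} applies.

If $\rb|_{G_{F(\zeta_l)}}$ is absolutely irreducible, such a companion is
given by Theorem \ref{high} and F3.

Otherwise, since $F(\zeta_l)/F$ is cyclic, Clifford theory shows that $\rb$ is
induced from a character of a quadratic extension of $F$. Inducing the
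Teichm\"uller lift of this character gives a totally odd lift of $\rb$ whose
image has order prime to $l$. It comes from a theta series $f$ of weight one
\cite[\S12]{jl70}, and its restriction to $G_v$ is $[\ab_v]\oplus[\bb_v]$ for
$v|l$. With the choice $\alpha_v(f)=[\ab_v]$, the form $f$ is a companion of
weight one, and $\chi_f|_{I_v}=\omega^{k'-1}$. The form $f_{k'}$ of F3 is then
a companion of weight $k'$, and its nebentypus $\chi_f\omega^{1-k'}$ is
unramified at $l$.
\end{proof}

\end{document}
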